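# A change of coordinates that paves the quiver flag varieties of the oriented cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauter proved that the variety of complete flags of subrepresentations of a nilpotent representation of the oriented cycle has an affine paving indexed by multi-tableaux. We give a direct proof. One recursion defines coordinates on each Schubert cell of the ambient flag variety, and a flag consists of subrepresentations exactly when the cell is indexed by a tableau and certain coordinates vanish. The proof uses only a Jordan basis and echelon form, and it applies unchanged to partial flags.

## 1. The theorem

Let $K$ be an algebraically closed field of any characteristic. Varieties are reduced. A nilpotent representation of the oriented cycle with $n\ge1$ vertices is a finite-dimensional graded space $M=\bigoplus_{i\in\mathbb Z/n}M_i$ with a nilpotent operator $x$ of degree $1$.

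Fix dimension vectors $0=\mathbf d^0\le\dots\le\mathbf d^m=\underline{\dim}\,M$. Let $F$ be the variety of flags of graded subspaces
$$0=U_0\subseteq U_1\subseteq\dots\subseteq U_m=M,\qquad \underline{\dim}\,U_k=\mathbf d^k.$$
The *quiver flag variety* is the closed subvariety
$$X=\{U\in F : xU_k\subseteq U_k\text{ for all }k\}.$$
The flags are *complete* if $\dim U_k=k$ for all $k$.

Fix a homogeneous Jordan basis of $M$ (its construction is recalled in §4.4). Draw the basis vectors as *boxes*, with one row for each Jordan block and the rows in any order. The operator $x$ moves each box one step to the right and kills the last box of each row. Order the boxes as follows:

> $c<b$ if $c$ is farther from the left end of its row than $b$ is from the left end of its row, or if they are equally far and $c$ is in a lower row.

A *filling* is a map $\tau$ from the boxes to $\{1,\dots,m\}$ such that, for each $k$, the boxes $b$ with $\tau(b)\le k$ span a space of dimension vector $\mathbf d^k$. We put $\tau(0)=0$. A filling is a *tableau* if $\tau(xb)\le\tau(b)$ for every box $b$. An *inversion* of a filling is a pair $(c,b)$ of boxes of the same degree with $c<b$ and $\tau(c)>\tau(b)$.

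**Theorem.** *The variety $X$ has a filtration by closed subvarieties whose successive differences are affine spaces $C_\tau$, one for each tableau $\tau$. The dimension of $C_\tau$ is the number of inversions $(c,b)$ with $\tau(xc)\le\tau(b)$.*

For complete flags, replacing each entry $k$ by $m+1-k$ turns our tableaux into Sauter's row multi-tableaux. This case is the main theorem of [Sa, §§3–4], with a correction to the dimension formula explained in §4.5.

## 2. Earlier proofs and what is new

For $n=1$, pavings were found by Spaltenstein [Sp] for complete flags and by Shimomura [Sh] for partial flags; see also Fresse [Fr]. For general $n$, Sauter [Sa] treated complete flags. Eberhardt and Stroppel [ES, Theorem 6.3] treated partial flags with $xU_k\subseteq U_{k-1}$. Pütz [Pü] and Lanini and Pütz [LP] treated quiver Grassmannians, the case $m=2$.

The elementary proofs follow two routes.

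* **Induction on the representation** [Sp, Sa, ES]. One projects a flag to its first subspace and lifts a group of automorphisms of the socle to $\operatorname{Aut}(M)$. The lift trivializes the projection over each Schubert cell. One then repeats the construction in a quotient of $M$, and follows the Jordan blocks through the induction to obtain the tableaux and dimensions. This is the shortest earlier proof of Sauter's theorem that I know.
* **Elimination** [Ty, Pü, LP]. One writes down the equations of the variety inside a Schubert cell and shows that they can be solved successively. A recent proof for Hessenberg varieties [IS] also proceeds by determining these equations.

Our cells are of a familiar kind. For $n=1$, Terada [Te] related Spaltenstein's cells to Schubert cells. Our order on boxes and our dimension statistic are graded, dual versions of Tymoczko's [Ty]. Ji and Precup [JP] used the first route to construct coordinates on the cells of a Springer fibre in which certain Hessenberg subvarieties are coordinate subspaces.

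What is new, to my knowledge, is the recursion (1) below. It gives coordinates on the *whole ambient Schubert cell* in which $X$ itself is a coordinate subspace. The proof needs no automorphism group, lifting lemma, fibration or quotient representation, and it leaves no stability equations to solve. The indexing set, the affine structure and the dimensions are all read off from the single identity (2).

## 3. Proof of the theorem

We first recall echelon form. Call a vector *monic at $b$* if it is $b$ plus a combination of smaller boxes of the same degree. A box $b$ is a *pivot* of a graded subspace if the subspace contains a vector monic at $b$. Choosing one such vector for each pivot gives a basis of the subspace.

The Schubert cell $S_\tau\subseteq F$ of a filling $\tau$ consists of the flags in which each $U_k$ has pivots $\{b:\tau(b)\le k\}$. These cells partition $F$, and they can be listed so that every initial union is closed. Indeed, they are the joint level sets of the upper semicontinuous functions $\dim(U_k\cap\langle c:c\le b\rangle)$, so it suffices to list them by decreasing sum of these functions. It remains to determine $C_\tau:=X\cap S_\tau$.

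**Step 1: the recursion.** Let $y$ be the linear map that moves each box one step to the left and kills the first box of each row. The first boxes are the largest ones, and $y$ preserves the order of all the others. Hence:

$$\text{if } xb\ne0 \text{ and } v \text{ is monic at } xb, \text{ then } yv \text{ is monic at } b \text{ and } xyv=v. \tag{$*$}$$

Fix a filling $\tau$ and scalars $t=(t_{cb})$, one for each inversion. Put $v_0=0$. Going through the boxes in increasing order, define
$$
w_b=\begin{cases}y\,v_{xb}&\text{if }xb\ne0,\\ b&\text{if }xb=0,\end{cases}
\qquad\quad
v_b=w_b+\sum_c t_{cb}\,w_c. \tag{1}
$$
The sum runs over the $c$ for which $(c,b)$ is an inversion. The recursion makes sense because $c<b$, and $xb<b$ when $xb\neq0$.

By $(*)$ and induction, $w_b$ and $v_b$ are monic at $b$, and $xw_b=v_{xb}$. Thus the $v_b$ form a basis of $M$, and
$$U_k(t)=\langle v_b:\tau(b)\le k\rangle$$
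defines a morphism $t\mapsto U(t)$ from an affine space to $S_\tau$.

**Step 2: this morphism is an isomorphism.** Let $U\in S_\tau$. By dimension, $U=U(t)$ if and only if $v_b\in U_{\tau(b)}$ for every $b$. Impose these conditions in increasing order of $b$. When we reach $b$, the vectors $w_c$ with $c\le b$ are already determined.

Let $W$ be the span of the boxes $c\le b$ of the same degree as $b$. Such a box $c$ fails to be a pivot of $W\cap U_{\tau(b)}$ exactly when $(c,b)$ is an inversion. Since $w_c$ is monic at $c$,
$$W=(W\cap U_{\tau(b)})\ \oplus\bigoplus_{c\,:\,(c,b)\text{ inversion}}Kw_c .$$
As $w_b\in W$, exactly one choice of the $t_{cb}$ puts $v_b$ in $U_{\tau(b)}$. So the morphism is bijective.

At each stage the $t_{cb}$ are the unique solution of a linear system whose coefficients are, locally and by induction, regular functions of $U$. By Cramer's rule the $t_{cb}$ are regular too. Hence the inverse is a morphism.

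**Step 3: apply $x$.** Since $xw_c=v_{xc}$ for every box $c$, equation (1) gives
$$
x\,v_b=v_{xb}+\sum_c t_{cb}\,v_{xc}. \tag{2}
$$
The flag $U(t)$ lies in $X$ if and only if $xv_b\in U_{\tau(b)}(t)$ for every $b$. The nonzero vectors among $v_{xb}$ and the $v_{xc}$ are distinct members of our basis, because $x$ is injective on the boxes it does not kill. So the condition says precisely that, for every $b$,
$$\tau(xb)\le\tau(b),\qquad\text{and}\qquad t_{cb}=0\ \text{ whenever }\ \tau(xc)>\tau(b).$$

Therefore $C_\tau$ is empty unless $\tau$ is a tableau. If $\tau$ is a tableau, $C_\tau$ is the coordinate subspace whose free coordinates are the $t_{cb}$ with $\tau(xc)\le\tau(b)$. ∎

**Example.** Take $n=1$ and two rows $e_4\to e_2$ and $e_3\to e_1$, so that $e_1<e_2<e_3<e_4$. Let $\tau$ take the values $3,1,4,2$ on these boxes. There are three inversions, and (1) gives
$$v_1=e_1,\quad v_2=e_2+t_{12}e_1,\quad v_3=e_3,\quad v_4=(e_4+t_{12}e_3)+t_{34}e_3+t_{14}e_1 .$$
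Here $xv_4=v_2+t_{34}v_1$, and $C_\tau$ is the plane $t_{34}=0$.

## 4. Complements

Nothing in this section is needed for the theorem. We recover the statements that accompany the paving in [Sa], and then note a further use of (2).

### 4.1. Betti numbers and purity

Let $K=\mathbb C$. For parity reasons, the long exact sequences in compactly supported cohomology attached to the filtration break into short exact sequences. Since $X$ is projective, its odd cohomology vanishes. Moreover, $H^{2j}(X,\mathbb Q)$ is an iterated extension of copies of $H_c^{2j}(\mathbb A^j)=\mathbb Q(-j)$, one for each cell of dimension $j$. It is therefore pure of weight $2j$. The same argument applies to $\ell$-adic cohomology.

### 4.2. The quotients are constant along each cell

Each $x^jM$ is spanned by an initial segment of the boxes. So the pivots of $U_k$ determine the dimension vector of $U_k\cap x^jM$, and hence that of $x^jN$, where $N=M/U_k$. These vectors determine $N$ up to isomorphism: it has $\dim(x^jN)_i-\dim(x^{j+1}N)_{i+1}$ rows of length greater than $j$ ending in degree $i$. Thus the isomorphism class of every $M/U_k$ is constant on $C_\tau$.

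### 4.3. Torus fixed points

Let $T$ be the torus that rescales each row. For $\lambda\in T$, write $\lambda_b$ for its scalar on the row of $b$. Since $\lambda$ commutes with $y$, induction in (1) gives
$$\lambda v_b(t)=\lambda_b v_b(t'),\qquad t'_{cb}=\lambda_c\lambda_b^{-1}t_{cb}.$$
In a tableau, the two boxes of an inversion lie in different rows. So $C_\tau$ is $T$-stable, and its only fixed point is the coordinate flag $t=0$.

### 4.4. Spaltenstein's fibration

Sauter deduces the paving from the following statement [Sa, Theorem 3.1]. It also follows from (2).

**Proposition.** *Suppose the flags are complete and $U_1$ has degree $i$. Put $E=\ker x\cap M_i$, and let $p:X\to\mathbb P(E)$ send $U$ to $U_1$. Let $Z\subseteq\mathbb P(E)$ be a Schubert cell for a complete flag refining the filtration $(E\cap x^jM)_j$, and let $L\in Z$. Let $X'$ be the quiver flag variety of $M/L$ of type $(\mathbf d^k-\mathbf d^1)_{k\ge1}$. Then there is an isomorphism $p^{-1}(Z)\cong Z\times X'$ over $Z$ that preserves the isomorphism classes of the quotients by the members of the flag.*

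*Proof.* Recall how a homogeneous Jordan basis is constructed. Take any homogeneous basis of $\ker x$ adapted to the filtration $(\ker x\cap x^jM)_j$. Write each of its vectors as $x^ju$, with $u$ homogeneous and $j$ maximal, and form the row $u,xu,\dots,x^ju$. The rows together form a basis of $M$, because $x^j$ identifies $\ker x^{j+1}/\ker x^j$ with $\ker x\cap x^jM$.

We may therefore choose the basis and the order of the rows so that the last boxes of degree $i$, in increasing order, define the given flag of $E$. Then, for one such box $b$, the cell $Z$ consists of the lines
$$L_t=K\Big(b+\sum_c t_c\,c\Big),$$
where $c$ runs over the last boxes of degree $i$ that are smaller than $b$.

Run (1) with $t_{cb}=t_c$ for these pairs and with no other terms. The derivation of (2) is unchanged. Since $xc=0$, it gives $xv_a=v_{xa}$ for every box $a$. So $g_t:a\mapsto v_a$ is an automorphism of the representation. It is unitriangular, polynomial in $t$, and sends $Kb$ to $L_t$.

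Write $L=L_s$ and put $\phi_t=g_sg_t^{-1}$. The required isomorphism sends a flag $U$ with $U_1=L_t$ to $(L_t,\phi_t(U)/L)$. Its inverse takes the preimage in $M$ of a flag of $M/L$ and applies $\phi_t^{-1}$. The map $\phi_t$ identifies the corresponding quotients. ∎

### 4.5. The dimension formula in [Sa]

In our notation, the formula printed in §4 of the arXiv version of [Sa] has "$c$ lies in a lower row than $b$" in place of "$c<b$". This needs correcting. Take $n=1$ and rows of lengths $2$ and $1$. In Sauter's numbering, the tableau with rows $(2\ 3)$ and $(1)$ is assigned dimension $2$, whereas $X$ is a union of two projective lines. Our formula gives the three cells the dimensions $0,1,1$.

### 4.6. Other conditions on the flag

Let $h:\{1,\dots,m\}\to\{0,\dots,m\}$ be nondecreasing, and put
$$X_h=\{U\in F: xU_k\subseteq U_{h(k)}\text{ for }1\le k\le m\}.$$
Then $U(t)\in X_h$ if and only if $xv_b\in U_{h(\tau(b))}(t)$ for all $b$. By (2), the intersection $X_h\cap S_\tau$ is empty unless $\tau(xb)\le h(\tau(b))$ for all $b$. When this holds, it is the coordinate subspace whose free coordinates are the $t_{cb}$ with $\tau(xc)\le h(\tau(b))$.

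So the same coordinates pave all the $X_h$ at once. The case $h(k)=k-1$ gives the paving theorem of [ES]. The case of $n=1$ and complete flags gives affine pavings of the nilpotent Hessenberg varieties of [Ty] and [JP].

## References

[ES] J. N. Eberhardt and C. Stroppel, *Motivic Springer theory*, arXiv:2109.00305.

[Fr] L. Fresse, *Betti numbers of Springer fibers in type A*, arXiv:0706.3656.

[IS] H. Iwasaki and C. Sabando-Alvarez, *Recursive formula for the equations of Hessenberg varieties*, arXiv:2607.12261.

[JP] C. Ji and M. Precup, *Hessenberg varieties associated to ad-nilpotent ideals*, arXiv:1908.09821.

[LP] M. Lanini and A. Pütz, *GKM-theory for torus actions on cyclic quiver Grassmannians*, arXiv:2008.13138.

[Pü] A. Pütz, *Degenerate affine flag varieties and quiver Grassmannians*, arXiv:2003.07909.

[Sa] J. Sauter, *Cell decompositions of quiver flag varieties for nilpotent representations of the oriented cycle*, arXiv:1509.08026.

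[Sh] N. Shimomura, *A theorem on the fixed point set of a unipotent transformation on the flag manifold*, J. Math. Soc. Japan 32 (1980), 55–64.

[Sp] N. Spaltenstein, *The fixed point set of a unipotent transformation on the flag manifold*, Indag. Math. 38 (1976), 452–456.

[Te] I. Terada, *More remarks on the affine space partition of the variety of $N$-stable flags*, RIMS Kôkyûroku 794.

[Ty] J. S. Tymoczko, *Linear conditions imposed on flag varieties*, Amer. J. Math. 128 (2006), 1587–1604; arXiv:math/0406541.
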